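\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\theenumi{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmrk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Coh}{\mathfrak{Coh}\,}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
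\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Derived generators and the computability of Serre quotients]{Derived generators and the computability of Serre quotients without a membership test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our aim is to compute in a Serre quotient $\A/\Cc$ without being given a membership test for $\Cc$.
We show that such a test exists automatically, and that all $\Hom$- and $\Ext$-modules of $\A/\Cc$ are computable, if $\Cc$ is enumerable and $\A/\Cc$ is $\Ext$-finite with a derived generator.
Neither condition on $\A/\Cc$ can be omitted.
We apply this to coherent sheaves on arbitrary schemes of finite type and on proper algebraic stacks with finite diagonal.
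\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much has to be known about a Serre quotient category in order to compute in it.
An Abelian category is called \textbf{constructively Abelian} if algorithms perform all constructions in its axioms and decide the equality of morphisms.
Barakat and Lange-Hegermann proved that $\A/\Cc$ is constructively Abelian if $\A$ is constructively Abelian and membership in the thick subcategory $\Cc$ is decidable \cite[Theorem~1.1]{BLH14}.
They applied this to coherent sheaves on projective spaces and on smooth toric varieties.

Their theorem leaves two tasks to each application.
One has to find a membership test for $\Cc$, and one has to compute $\Hom$ and $\Ext$ in $\A/\Cc$, which the axioms of an Abelian category do not provide.
We show that a finiteness condition on $\A/\Cc$ settles both.

Fix a computable commutative Noetherian ring $B$, e.g., $\Z$ or a computable field.
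We call an Abelian category \textbf{semi-computable} if its constructions are algorithmic, while equality of morphisms is only semi-decidable (Definition~\ref{defn:semi}).
We call it \textbf{$\Ext$-computable} if generators and relations of every $\Hom$-module of its bounded derived category can be computed.
A $B$-linear Abelian category is \textbf{proper} if all modules $\Ext^i(M,N)$, $i\ge0$, are finitely generated and it has a derived generator, an analogue of a compact generator on a scheme (Definition~\ref{defn:generator}).
It is \textbf{locally proper} if it is covered by finitely many quotients that are proper over finitely generated $B$-algebras (Definition~\ref{defn:proper}).
The last two notions make no reference to algorithms.

The main result is the following.

\begin{theorem}\label{thm:main}
Let $\A$ be a semi-computable $B$-linear Abelian category and $\Cc$ a thick subcategory generated by an enumerable set of objects.
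\begin{enumerate}
\item $\A/\Cc$ is constructively Abelian if and only if membership in $\Cc$ is decidable.
\item If $\A/\Cc$ is locally proper over $B$, then membership in $\Cc$ is decidable, and so $\A/\Cc$ is constructively Abelian.
\item If $\A/\Cc$ is proper over $B$, then it is moreover $\Ext$-computable.
In particular, one can decide the equality of morphisms in $\Db(\A/\Cc)$, the existence of lifts and colifts along arbitrary morphisms, and the splitting of extensions.
\end{enumerate}
\end{theorem}

Part (a), with $B=\Z$, is \cite[Theorem~1.1]{BLH14} with the equality test in $\A$ dropped.
Parts (b) and (c) drop the membership test as well, and (c) strengthens the conclusion.
No section functor is required.
For coherent sheaves we obtain two theorems.

\begin{theorem}\label{thm:sheaves}
Let $X$ be an algebraic stack of finite type over $B$.
Then $\Coh X$ is equivalent to a constructively Abelian category.
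Now let $\A,\Cc$ be as in Theorem~\ref{thm:main}, and assume that there is a $B$-linear equivalence $\A/\Cc\simeq\Coh X$, not necessarily computable.
\begin{enumerate}
\item If $X$ is a scheme, then $\A/\Cc$ is constructively Abelian.
\item If $X$ is proper over $B$ with finite diagonal, then $\A/\Cc$ is constructively Abelian and $\Ext$-computable.
\end{enumerate}
\end{theorem}

Part (b) covers all proper schemes, algebraic spaces and Deligne--Mumford stacks, with no assumption of smoothness, projectivity or tameness.

\begin{theorem}\label{thm:uniform}
There is a single algorithm which, given a proper $B$-scheme $X$ by affine charts and $K,N\in\Db(\Coh X)$, computes generators and relations of $\Hom(K,N)$.
\end{theorem}

One would like Theorem~\ref{thm:main}(b) to hold for every finitely generated $\Cc$ in a Noetherian $\A$, or for every $\Ext$-finite quotient.
Both statements are false.

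\begin{theorem}\label{thm:sharp}
There are $\Q$-linear Noetherian constructively Abelian categories $\A$ with enumerable thick subcategories $\Cc$ such that $\A/\Cc$ is not equivalent to any constructively Abelian category.
Any one of the following can be arranged in addition:
\begin{enumerate}
\item $\Cc$ is generated by a single object;
\item $\A/\Cc$ is $\Ext$-finite and of finite global dimension;
\item $\A/\Cc$ has a derived generator.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:semi} we show that semi-computability passes to Serre quotients and derived categories.
In Section~\ref{sec:quotients} we introduce derived generators and finish the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:sheaves} contains the proofs of Theorems~\ref{thm:sheaves} and~\ref{thm:uniform}, and Appendix~\ref{sec:examples} that of Theorem~\ref{thm:sharp}.

Since \cite{BLH14} the membership problem has been treated case by case, by Gutsche for normal toric varieties \cite{Gut17} and by Posur for subcategories of free Abelian categories \cite{Pos25}.
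For almost split localizing $\Cc$, the groups $\Ext^i_{\A/\Cc}$ are written in \cite{BLH12} as direct limits, which then have to be computed in each application.
Algorithms are known for $\Ext$ on projective schemes \cite{Smi00,BDLS25} and for sheaf cohomology on toric varieties \cite{EMS00}.
Closest to Theorem~\ref{thm:uniform} is Kempf's method for the cohomology of a sheaf on a proper scheme over a sufficiently algorithmic ring \cite{Kem92}.
We allow arbitrary complexes in both arguments and only solve linear systems over $B$.
Decidable lifts do not follow formally from decidable equality, see \cite{Pos17}.

Several of our tools come from elsewhere.
That finiteness can turn enumerability into decidability is familiar from Baur's work on Noetherian rings \cite{Bau74}.
Lemma~\ref{lemm:five} is a standard device of effective homology, cf.~\cite{CKMSVW14}.
Derived generators are modeled on the approximation by perfect complexes of Lipman and Neeman \cite{LN07}, of which we need only a weak form.

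Our algorithms use unbounded searches, and unlike \cite{BLH14} we make no claim of efficiency.
Those of Theorem~\ref{thm:main}(b),(c) have a finite amount of data about $\A/\Cc$ built in.
Example~\ref{exmp:uniform} shows that this is unavoidable in (c), while Theorem~\ref{thm:uniform} needs no such data.

\medskip
\textbf{Convention:} Morphisms are composed from right to left.
``Enumerable'' means recursively enumerable.
Algebraic stacks have quasi-compact and separated diagonal, as in \cite{LMB00}.

\section{Semi-computable categories}\label{sec:semi}

In this section we set up a class of categories which is closed under all the localizations we need, and we prove Theorem~\ref{thm:main}(a).

\subsection{Semi-computability}

A commutative ring is \textbf{computable} if an algorithm decides whether a linear system over it is solvable, and returns a solution together with generators of the homogeneous solutions.
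Its finitely presented modules then form a constructively Abelian category \cite[Theorem~3.4]{BLH11}.
By Gr\"obner bases, every finitely generated commutative $B$-algebra is computable, uniformly in a presentation \cite[Chapter~4]{AL94}.

\begin{defn}\label{defn:semi}
A $B$-linear additive category is \textbf{semi-computable} if
\begin{enumerate}
\item its objects form an enumerable set, and its morphisms are named by the elements of an enumerable set;
\item sources, targets, identities, compositions, $B$-linear combinations and finite direct sums are computable;
\item the pairs of names of equal morphisms form an enumerable set.
\end{enumerate}
For an Abelian category we also require algorithms for kernels, cokernels, lifts along monos and colifts along epis.
It is \textbf{constructively Abelian} if, in addition, the equality of parallel morphisms is decidable.\footnote{This is \cite[Appendix~B]{BLH14}, read in terms of Turing machines. There, membership in $\Hom$-sets is also decidable. This is achieved by naming a morphism by its position in the enumeration.}
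\end{defn}

In such a category the commutativity of a finite diagram is semi-decidable.
So is the vanishing of an object $M$, which means $1_M=0$, and hence in the Abelian case the exactness of a finite sequence.
If a finite diagram with a semi-decidable property is known to exist, we can find one by testing all candidates in parallel.
We say that it is found \textbf{by search}.

\subsection{Serre quotients}

\begin{lemm}\label{lemm:fractions}
Let $\mathcal K$ be a semi-computable additive category and $\Sigma$ a multiplicative system with semi-decidable membership.
Then $\mathcal K[\Sigma^{-1}]$ is semi-computable, and the localization functor is computable.
\end{lemm}
\begin{proof}
We name the morphisms $M\to N$ by roofs $M\xleftarrow{s}M'\xrightarrow{f}N$ with $s\in\Sigma$.
Two roofs $(s,f)$ and $(s',f')$ name the same morphism if and only if there are $u,u'$ with $su=s'u'\in\Sigma$ and $fu=f'u'$.
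This is semi-decidable.
The Ore squares needed for compositions and sums are found by search.
Scalar multiples and direct sums come from $\mathcal K$.
\end{proof}

\begin{prop}\label{prop:quotient}
Let $\A$ and $\Cc$ be as in Theorem~\ref{thm:main}.
Then the objects of $\Cc$ form an enumerable set, and $\A/\Cc$ is a semi-computable Abelian category.
\end{prop}
\begin{proof}
The objects of $\Cc$ are obtained from the generators and the zero objects in finitely many steps.
Each step passes from the middle term of a short exact sequence to an outer term, or from both outer terms to the middle one.
Short exact sequences are enumerable, hence so is $\Cc$.

We have $\A/\Cc=\A[\Sigma^{-1}]$ for the multiplicative system $\Sigma$ of morphisms with kernel and cokernel in $\Cc$, so Lemma~\ref{lemm:fractions} applies.
The roof $M\xleftarrow{s}M'\xrightarrow{f}N$ has kernel $\ker f\to M'\xrightarrow{s}M$ and cokernel $N\to\coker f$.
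Lifts along monos and colifts along epis are found by search.
\end{proof}

Roofs and the Gabriel morphisms of \cite{BLH14} can be converted into each other by search, so the choice of data structure does not affect our results.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Proposition~\ref{prop:quotient} only the equality of morphisms is in question.
We have $\varphi=\psi$ in $\A/\Cc$ if and only if the object $\img(\varphi-\psi)$ lies in $\Cc$.
Conversely, $M\in\Cc$ if and only if $1_M=0$ in $\A/\Cc$.
\end{proof}

\subsection{Derived categories}

For an Abelian category $\B$ let $\D^{\le m}\subset\Db(\B)$ consist of the complexes without cohomology in degrees $>m$.
For a set $\Gg$ of objects let $\langle\Gg\rangle$ be the triangulated subcategory it generates.
It is obtained from the zero objects and the shifts of objects of $\Gg$ by repeatedly passing from the outer terms of a distinguished triangle to the middle term.

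\begin{prop}\label{prop:derived}
Let $\B$ be a semi-computable Abelian category.
Then $\Db(\B)$ is semi-computable with computable shifts.
The distinguished triangles, the objects of $\D^{\le m}$, and the objects of $\langle\Gg\rangle$ for enumerable $\Gg$ form enumerable sets.
\end{prop}
\begin{proof}
Bounded complexes, chain maps and homotopies are finite diagrams subject to finitely many equations.
So the bounded homotopy category is semi-computable.
Exactness in a given degree is semi-decidable.
Hence so are membership in $\D^{\le m}$ and the property of being a quasi-isomorphism, and Lemma~\ref{lemm:fractions} applies.
A triangle is distinguished if and only if there is an isomorphism to the mapping cone triangle of a chain map, which is semi-decidable.
The claim on $\langle\Gg\rangle$ follows.
\end{proof}

\section{The computability of proper Serre quotients}\label{sec:quotients}

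In this section we prove parts (b) and (c) of Theorem~\ref{thm:main}.
A search can confirm that a morphism vanishes, but not that it is nonzero, nor that a list of morphisms generates a $\Hom$-module.
We take this information as given for a single object and transport it along distinguished triangles.

\subsection{Derived generators}

For classes $\mathcal U,\mathcal V$ of objects let $\mathcal U*\mathcal V$ be the class of middle terms of distinguished triangles $U\to K\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$.
The operation $*$ is associative by the octahedral axiom.

\begin{defn}\label{defn:generator}
An object $P\in\Db(\B)$ is a \textbf{derived generator} of the Abelian category $\B$ if
\begin{itemize}
\item[(G1)] there is an integer $c$ with $\Hom(P,M[i])=0$ for all $M\in\B$ and $i>c$;
\item[(G2)] for every $m\in\Z$, every object of $\Db(\B)$ is a retract of an object of $\langle P\rangle*\D^{\le m}$.
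\end{itemize}
\end{defn}

Condition (G1) implies $\Hom(P,\D^{\le -c-1})=0$.

\begin{exmp}\label{exmp:modules}
A Noetherian ring is a derived generator of its category of finitely generated modules, as one sees by cutting off free resolutions.
If $\B$ has finite global dimension, then every classical generator of $\Db(\B)$ is a derived generator.
\end{exmp}

\begin{defn}\label{defn:proper}
Let $R$ be a commutative Noetherian ring.
An $R$-linear Abelian category is \textbf{proper over $R$} if it has a derived generator and is \textbf{$\Ext$-finite}, i.e., each $\Ext^i(M,N)$, $i\ge0$, is a finitely generated $R$-module.

A $B$-linear Abelian category $\B$ is \textbf{locally proper over $B$} if it has thick subcategories $\Dd_1,\dots,\Dd_r$ with $\bigcap_j\Dd_j=0$, each generated by one object, such that each $\B/\Dd_j$ is proper over some finitely generated commutative $B$-algebra $R_j$.
The $R_j$-linear structure has to extend the $B$-linear one.
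\end{defn}

Proper categories are locally proper: take $\Dd_1=0$.

\subsection{Presentations of \texorpdfstring{$\Hom$}{Hom}-modules}

Let $R$ be a computable commutative Noetherian ring.
The $R$-modules in this subsection have an enumerable set of names for their elements, computable linear combinations, and semi-decidable equality.
A \textbf{presentation} of such a module is a finite list of generators together with a finite generating set of their relations.

Given a presentation, we can write any element in terms of the generators by search.
So we can decide whether it is zero.
We can also find a matrix for any computable linear map between presented modules, and hence presentations of its kernel and cokernel.

\begin{lemm}\label{lemm:five}
Let all maps below be computable and $R$-linear.
\begin{enumerate}
\item If $H_1\xrightarrow{\alpha_1}H_2\xrightarrow{\alpha_2}H_3\xrightarrow{\alpha_3}H_4\xrightarrow{\alpha_4}H_5$ is exact, then a presentation of $H_3$ can be computed from presentations of the other four modules.
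\item If $s:H\to H'$ and $r:H'\to H$ satisfy $rs=1$, then a presentation of $H$ can be computed from one of $H'$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) Compute a presentation of $\coker\alpha_1$.
Applying $\alpha_2$ gives a presentation of $\ker\alpha_3$, with generators $u_j$, say.
Compute also a presentation of $\ker\alpha_4=\img\alpha_3$, with generators $w_k$ and relations $\sum_k\rho_{lk}w_k=0$.
By search find $v_k\in H_3$ with $\alpha_3(v_k)=w_k$, and then $\sigma_{lj}\in R$ with
\[
\sum_k\rho_{lk}v_k=\sum_j\sigma_{lj}u_j .
\]
The $u_j$ and $v_k$ generate $H_3$.
Applying $\alpha_3$ shows that every relation among them is, modulo the displayed ones, a relation among the $u_j$ alone.
Those are known.

(b) The map $r$ induces an isomorphism $\coker(1-sr)\cong H$.
\end{proof}

The inverse of a computable isomorphism is computable by search.
So by (b), presentations can be moved along computable isomorphisms in either direction.

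\begin{lemm}\label{lemm:devissage}
Let $\B$ be a semi-computable Abelian category, $K\in\Db(\B)$, and $\Gg\subset\Db(\B)$ enumerable.
Let $F$ be $\Hom(K,-)$ or $\Hom(-,K)$, with $R$ acting through a computable ring homomorphism $R\to\Hom(K,K)$.
Assume that presentations of $F(G[i])$ can be computed for $G\in\Gg$ and $i\in\Z$.
Then a presentation of $F(E)$ can be computed for every retract $E$ of an object of $\langle\Gg\rangle$.
\end{lemm}
\begin{proof}
By Proposition~\ref{prop:derived} we can search for an object $E'$ with retract $E$, together with a finite sequence of distinguished triangles which builds $E'$ from zero objects and shifts of objects of $\Gg$.
We follow this sequence and treat all shifts simultaneously.
At each triangle we apply Lemma~\ref{lemm:five}(a) to the long exact sequence of $F$.
Finally we apply Lemma~\ref{lemm:five}(b).
\end{proof}

The search in this proof terminates exactly when $E$ is such a retract.

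\subsection{\texorpdfstring{$\A/\Cc$}{A/C} is constructively Abelian and \texorpdfstring{$\Ext$}{Ext}-computable}

\begin{prop}\label{prop:fromP}
Let $\B$ be a semi-computable $B$-linear Abelian category which is proper over a finitely generated commutative $B$-algebra $R$, with derived generator $P$.
Then there is an algorithm which computes a presentation of the $R$-module $\Hom(P,K)$ for every $K\in\Db(\B)$.
\end{prop}
\begin{proof}
The modules $\Hom(P,P[i])$ are finitely generated by $\Ext$-finiteness.
They vanish for $i\ll0$ because $P$ is bounded, and for $i\gg0$ by (G1).
We build the following finite data into the algorithm:
\begin{itemize}
\item the complex $P$ and an integer $c$ as in (G1);
\item names for the endomorphisms of $P$ given by algebra generators of $R$;
\item the list of all $i$ with $\Hom(P,P[i])\ne0$, and presentations of these modules.
\end{itemize}
The second item makes $R\to\Hom(P,P)$ computable.
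By the third item and Lemma~\ref{lemm:devissage} we can compute a presentation of $\Hom(P,E)$ for each $E\in\langle P\rangle$.

Given $K$, we use (G2) and find by search a distinguished triangle
\[
E\to K'\to L\to E[1],\qquad E\in\langle P\rangle,\quad L\in\D^{\le -c-2},
\]
and morphisms exhibiting $K$ as a retract of $K'$.
Both $L$ and $L[-1]$ lie in $\D^{\le-c-1}$.
So $\Hom(P,E)\to\Hom(P,K')$ is an isomorphism by (G1), and Lemma~\ref{lemm:five}(b) gives a presentation of $\Hom(P,K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We first note that a derived generator $P$ of an Abelian category detects its nonzero objects $M$.
Indeed, if $\Hom(P,M[i])=0$ for all $i$, then $\Hom(-,M)$ vanishes on $\langle P\rangle*\D^{\le-1}$.
By (G2) this gives $\Hom(M,M)=0$, i.e., $M=0$.

Now let $\B=\A/\Cc$, let $\Dd_j$ be as in Definition~\ref{defn:proper}, and let $P_j$ be a derived generator of $\B_j=\B/\Dd_j$.
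By Proposition~\ref{prop:quotient} each $\B_j$ is semi-computable.
As $\bigcap_j\Dd_j=0$, we have for $M\in\A$
\[
M\notin\Cc\iff\Hom_{\Db(\B_j)}(P_j,M[i])\neq0\ \text{ for some $i$ and $j$.}
\]
The right hand side is semi-decidable by Proposition~\ref{prop:fromP}.
The condition $M\in\Cc$ is semi-decidable by Proposition~\ref{prop:quotient}.
Running both tests in parallel decides membership, and part (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $P$ be a derived generator and $K,N\in\Db(\A/\Cc)$.
Proposition~\ref{prop:fromP}, with $R=B$, gives presentations of all $\Hom(P[i],N)\cong\Hom(P,N[-i])$.
Lemma~\ref{lemm:devissage}, applied to $\Hom(-,N)$, then gives a presentation of $\Hom(E,N)$ for each $E\in\langle P\rangle$.

Choose $b$ such that the complex $N$ has no terms in degrees $<b$.
Search for a triangle $E\to K'\to L\to E[1]$ with $E\in\langle P\rangle$ and $L\in\D^{\le b-2}$, such that $K$ is a retract of $K'$.
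Then $\Hom(L,N)=0=\Hom(L[-1],N)$, so $\Hom(K',N)\to\Hom(E,N)$ is an isomorphism.
Lemma~\ref{lemm:five}(b) gives a presentation of $\Hom(K,N)$.

Presentations decide the equality of morphisms.
A morphism $\varphi:K\to N$ lifts along $\psi:N'\to N$ if and only if it vanishes in the cokernel of $\Hom(K,N')\to\Hom(K,N)$.
This is decidable, and a lift is then found by search.
Colifts are dual, and a splitting is a lift of an identity.
\end{proof}

\begin{rmrk}
$\Ext$-computability implies $\Ext$-finiteness by definition.
So a quotient $\A/\Cc$ as in Theorem~\ref{thm:main} which has a derived generator is $\Ext$-computable if and only if it is $\Ext$-finite.
\end{rmrk}

\section{Applications to categories of coherent sheaves}\label{sec:sheaves}

In this section we verify the hypotheses of Theorem~\ref{thm:main} for coherent sheaves.
We then remove the built-in data in the case of proper schemes.
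Twice we use the following d\'evissage \cite[Tag~01YF]{Stacks}: a coherent sheaf on a Noetherian scheme has a finite filtration whose factors are nonzero ideal sheaves on integral closed subschemes of its support.

\subsection{Coherent sheaves on stacks of finite type}

The first assertion of Theorem~\ref{thm:sheaves} is the usual description of sheaves by descent data.

\begin{prop}\label{prop:descent}
If $X$ is an algebraic stack of finite type over $B$, then $\Coh X$ is equivalent to a $B$-linear constructively Abelian category.
\end{prop}
\begin{proof}
Choose a smooth surjection $U_0\to X$ and an \'etale surjection $U_1\to T:=U_0\times_XU_0$ with $U_0,U_1$ affine.
Let $d_0,d_1:U_1\to U_0$ be the projections.
By descent, a coherent sheaf on $X$ is a finitely presented $\OO(U_0)$-module $M$ with an isomorphism $\vartheta:d_0^*M\to d_1^*M$ subject to two equations.
One says that $\vartheta$ descends to $T$.
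The other is the cocycle condition, on the space of triples in $U_1$ whose images form a commutative triangle in the groupoid $T$.
Each can be checked on a fixed affine \'etale cover, where it is an equation between module maps over a finitely generated $B$-algebra.
Morphisms are the module maps commuting with $\vartheta$.
All these conditions, and the equality of morphisms, are decidable.

As $d_0$ and $d_1$ are flat, direct sums, kernels, cokernels, lifts and colifts are those of the underlying modules.
The isomorphism $\vartheta$ of a kernel or cokernel is a lift or colift over $\OO(U_1)$.
\end{proof}

\begin{prop}\label{prop:local}
If $X$ is a scheme of finite type over $B$, then $\Coh X$ is locally proper over $B$.
\end{prop}
\begin{proof}
Cover $X$ by finitely many open sets $U_j=\Spec R_j$, with reduced complements $Z_j$.
Let $\Dd_j$ consist of the sheaves supported on $Z_j$.
Then $\bigcap_j\Dd_j=0$, and $\Dd_j$ is generated by $\OO_{Z_j}$ by d\'evissage.
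The quotient $\Coh X/\Dd_j\simeq\Coh U_j$ \cite[Chapter~VI]{Gab62} is proper over $R_j$ by Example~\ref{exmp:modules}.
\end{proof}

\subsection{Coherent sheaves on proper stacks}

Let $X$ be a Noetherian algebraic stack with finite diagonal, e.g., a separated Noetherian scheme.
We use three known facts about $\Dqc(X)$.
\begin{itemize}
\item It has a compact generator, and compact objects are perfect \cite[Theorem~A, Lemma~4.4]{HR17}. For schemes this is \cite[Theorem~3.1.1]{BvdB03}.
\item For compact $P$ there is a $c$ with $\Hom(P,M[i])=0$ for all quasi-coherent $M$ and $i>c$ \cite[Lemma~4.5]{HR17}.
\item Its subcategory of complexes with bounded coherent cohomology is equivalent to $\Db(\Coh X)$. This follows from \cite[Theorem~1.2]{HNR19}, as quasi-coherent sheaves are unions of coherent ones \cite[Proposition~15.4]{LMB00}.
\end{itemize}

\begin{prop}\label{prop:compact}
Every compact generator $P$ of $\Dqc(X)$ is a derived generator of $\Coh X$.
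\end{prop}
\begin{proof}
Only (G2) has to be shown.
Fix $a\in\Z$ and a smooth surjection $U\to X$ with $U$ affine.
The functor $H(K)=\Gamma(U,\mathcal H^a(K))$ on $\Dqc(X)$ is cohomological and preserves direct sums.

\emph{Step 1: Every $x\in H(K)$ comes from $H(E)$ under some morphism $E\to K$ with $E\in\langle P\rangle$.}
Let $\mathcal S$ be the class of arbitrary direct sums of shifts of $P$.
The object $K$ is the homotopy colimit of a sequence of objects $K_n\in\mathcal S^{*n}=\mathcal S*\dots*\mathcal S$ \cite[Tag~09SN]{Stacks}, and $H(K)=\varinjlim H(K_n)$.
So we may assume $K\in\mathcal S^{*n}$ and use induction on $n$, the case $n=1$ being clear.

Take a triangle $S\to K\to K''\to S[1]$ with $S\in\mathcal S$ and $K''\in\mathcal S^{*(n-1)}$.
The image of $x$ in $H(K'')$ comes from some $y\in H(E'')$ with $E''\in\langle P\rangle$.
As $E''$ is compact, $E''\to K''\to S[1]$ factors through $S'[1]$ for a finite subsum $S'\subset S$.
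Complete this to a morphism from a triangle $S'\to E\to E''\to S'[1]$ to the given one.
The image of $y$ vanishes in $H(S[1])$, hence in its direct summand $H(S'[1])$.
So $y$ lifts to some $z\in H(E)$.
The difference of $x$ and the image of $z$ comes from $H(S)$, hence from $H(S'')$ for a finite subsum $S''$.
Thus $x$ comes from $E\oplus S''\in\langle P\rangle$.

\emph{Step 2: Every $K\in\D^{\le a}\subset\Db(\Coh X)$ is a retract of an object of $\langle P\rangle*\D^{\le a-1}$.}
The $\OO(U)$-module $H(K)$ is finitely generated.
By Step 1 there is a triangle
\[
E\xrightarrow{\alpha}K\xrightarrow{\beta}C\xrightarrow{\gamma}E[1]
\]
with $E\in\langle P\rangle$ and $\mathcal H^a(\alpha)$ surjective, i.e., $\mathcal H^a(\beta)=0$.
Since $\Hom(K,\tau_{\ge a}C)=\Hom(\mathcal H^aK,\mathcal H^aC)$, we can write $\beta=vw$, where $v:L=\tau_{\le a-1}C\to C$ is the canonical map.
Complete $\gamma v$ to a triangle
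\[
E\xrightarrow{\alpha'}K'\xrightarrow{\beta'}L\xrightarrow{\gamma v}E[1].
\]
There is a morphism $r:K'\to K$ with $r\alpha'=\alpha$ and $\beta r=v\beta'$.
As $\gamma vw=0$, there is an $s:K\to K'$ with $\beta's=w$.
Then $\beta(1-rs)=0$, so $1-rs=\alpha h$ for some $h:K\to E$.
Hence $r(s+\alpha'h)=1_K$.

\emph{Step 3.}
We prove (G2) by descending induction on $m$; it is trivial for $m\gg0$.
Let $K$ be a retract of $K'\in\langle P\rangle*\{L\}$ with $L\in\D^{\le m}$.
By Step 2 there is an $L'$ with $L\oplus L'\in\langle P\rangle*\D^{\le m-1}$.
Then $K$ is a retract of
\[
K'\oplus L'\in\langle P\rangle*\langle P\rangle*\D^{\le m-1}=\langle P\rangle*\D^{\le m-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
The first assertion is Proposition~\ref{prop:descent}.
Properness and local properness are invariant under $B$-linear equivalences.
So (a) follows from Proposition~\ref{prop:local} and Theorem~\ref{thm:main}(b).
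In (b), coherent sheaves on $X$ have finitely generated cohomology \cite[Theorem~1.2]{Ols05}.
By the local-to-global spectral sequence $\Coh X$ is $\Ext$-finite, and by Proposition~\ref{prop:compact} it is proper.
Now apply Theorem~\ref{thm:main}(b),(c).
\end{proof}

\subsection{A single algorithm for all proper schemes}

We specify a separated $B$-scheme $X$ of finite type by a finite open cover $U_\alpha=\Spec R_\alpha$, presentations of the $B$-algebras $R_\alpha$, and generators of the ideals $J_{\alpha\beta}\subset R_\alpha\otimes_BR_\beta$ of the diagonal.
These data determine the rings of all intersections of the $U_\alpha$.
So the model of Proposition~\ref{prop:descent}, with $U_0=\coprod U_\alpha$, is computable uniformly in $X$.
We use this model also for $\PP^n_X$ and for closed subschemes of $\PP^n_B$, with their standard charts.
All algorithms in this subsection are uniform in the schemes involved.

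\begin{lemm}\label{lemm:projective}
Given a closed subscheme $j:Y\hookrightarrow\PP^n_B$ and $K,N\in\Db(\Coh Y)$, one can compute a presentation of $\Hom(K,N)$.
\end{lemm}
\begin{proof}
On $\PP^n_B$ the sheaf $P=\bigoplus_{d=0}^n\OO(-d)$ is a compact generator (\cite{Bei78}, \cite[Tag~0A9V]{Stacks}), hence a derived generator.
We can take $c=n$, the module $\Hom(P,P)$ has a basis of monomials, and $\Hom(P,P[i])=0$ for $i\ne0$.
So the data built into Proposition~\ref{prop:fromP} can be written down from $n$, and the proof of Theorem~\ref{thm:main}(c) settles the case $Y=\PP^n_B$.

In general, the isomorphism $\Hom(\OO_Y(d)[i],N)\to\Hom(\OO(d)[i],j_*N)$ is computable.
By Lemma~\ref{lemm:devissage} we get a presentation of $\Hom(E,N)$ for all $E\in\langle\OO_Y(d):d\in\Z\rangle$.
Let $N$ have no terms in degrees $<b$.
Cutting off a resolution of $K$ by sums of twists shows that there is such an $E$ with a morphism $E\to K$ whose cone lies in $\D^{\le b-2}$.
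We find it by search, and $\Hom(K,N)\cong\Hom(E,N)$.
\end{proof}

By a \textbf{graph} in $\PP^n_X$ we mean the graph $\iota:Y\hookrightarrow\PP^n_X$ of a $B$-morphism $f:Y\to X$, where $Y\subset\PP^n_B$ is closed.
It is a closed immersion since $X$ is separated.

The graphs can be enumerated together with their ideals.
Indeed, a closed subscheme $\Gamma\subset Y\times_BX$ is a graph if and only if $Y$ is covered by finitely many principal open subsets $V$ of its charts, each with a morphism $g:V\to U_\alpha$, such that for all $\beta$ the ideal of $\Gamma$ in $V\times_BU_\beta$ is the pullback of $J_{\alpha\beta}$ along $g\times1$.
This condition is semi-decidable.
The exact functor $\iota_*$ is computable: on each chart it is the base change along $\Gamma\to Y$.

\begin{lemm}\label{lemm:graph}
Given a graph $\iota:Y\hookrightarrow\PP^n_X$, an object $K\in\Db(\Coh\PP^n_X)$ and $t\in\Z$, one can compute a presentation of $\Hom(K,\iota_*\OO_Y[t])$.
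\end{lemm}
\begin{proof}
We search for $E\in\Db(\Coh Y)$ and $u:K\to\iota_*E$ such that the cone of the adjoint morphism $\mathrm L\iota^*K\to E$ has no cohomology in degrees $\ge-t-1$.
Such a pair exists: take $E=\tau_{\ge-t-1}\mathrm L\iota^*K$.

The condition can be tested as follows.
Let $u$ be named by a roof $K\leftarrow K'\to\iota_*E$ of chain maps.
On a chart $\Spec R$, on which the graph has ideal $J$, compute a resolution $F\to K'$ by finite free $R$-modules.
The adjoint of $u$ is represented there by the induced chain map $F/JF\to E$.
The cohomology of its cone in degrees $\ge-t-1$ involves only finitely many terms of $F$.

For such a pair, adjunction shows that the computable map $\varphi\mapsto\iota_*(\varphi)\,u$ is an isomorphism $\Hom(E,\OO_Y[t])\to\Hom(K,\iota_*\OO_Y[t])$.
Lemma~\ref{lemm:projective} gives a presentation of its source.
\end{proof}

Let $p:\PP^n_X\to X$ be the projection.
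Let $\Gg_n$ be the enumerable set consisting of the sheaves $\iota_*\OO_Y$ for all graphs in $\PP^n_X$, and the sheaves $p^*F(-e)$ for $F\in\Coh X$ and $1\le e\le n$.

\begin{lemm}\label{lemm:chow}
If $X$ is proper over $B$ and $N\in\Db(\Coh X)$, then $p^*N\in\langle\Gg_n\rangle$ for some $n$.
\end{lemm}
\begin{proof}
The complexes $\mathrm Rf_*\OO_Y$, for $f:Y\to X$ with $Y$ projective over $B$, generate $\Db(\Coh X)$ as a triangulated category.
This follows by Noetherian induction on the support, as in Grothendieck's finiteness theorem.
By d\'evissage it suffices to reach a nonzero ideal sheaf $I$ on an integral closed subscheme $V$.
Chow's lemma gives a projective $Y$ and an $f:Y\to V$ which is an isomorphism over a dense open subset.
The cones of $I\to\OO_V$ and of $\OO_V\to\mathrm Rf_*\OO_Y$ are supported on proper closed subsets of $V$, so the induction hypothesis applies to them.

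Only finitely many $Y$ are needed for $N$, and they embed in a common $\PP^n_B$.
So it suffices to treat $N=\mathrm Rf_*\OO_Y=\mathrm Rp_*G$, where $G=\iota_*\OO_Y\in\Gg_n$.
By Beilinson's resolution of the diagonal of $\PP^n_X$ over $X$ \cite{Bei78}, $G$ is an iterated extension of the $n+1$ objects
\[
\big(p^*\mathrm Rp_*(G\otimes\Omega^e_p(e))\big)(-e)[e],\qquad 0\le e\le n .
\]
Those with $e\geq1$ lie in $\langle\Gg_n\rangle$, and so does $G$.
Hence so does the one with $e=0$, which is $p^*N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We have $\mathrm Rp_*\OO=\OO_X$ and $\mathrm Rp_*\OO(-e)=0$ for $1\le e\le n$.
By the projection formula, the computable map $\Hom(K,N)\to\Hom(p^*K,p^*N)$ is an isomorphism, and $\Hom(p^*K,p^*F(-e)[t])=0$ for these $e$ and all $t$.
Together with Lemma~\ref{lemm:graph}, this gives presentations of $\Hom(p^*K,G[t])$ for all $G\in\Gg_n$.
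Run the algorithm of Lemma~\ref{lemm:devissage} for $\Hom(p^*K,-)$, $\Gg_n$ and $p^*N$, for all $n$ in parallel.
By Lemma~\ref{lemm:chow} one of these runs terminates.
\end{proof}

\begin{rmrk}
Over a field, Theorem~\ref{thm:uniform} covers all separated schemes of finite type for which its conclusion can hold.
A nonproper one contains a closed affine curve $C$, and $\Hom(\OO_X,\OO_C)$ is infinite dimensional.
\end{rmrk}

\appendix

\section{Examples of noncomputable Serre quotients}\label{sec:examples}

In this appendix we prove Theorem~\ref{thm:sharp}.
Fix an enumerable undecidable set $W\subset\{3,4,\dots\}$.
In each example we construct objects $N_n\in\A$, $n\geq3$, with
\begin{equation}\label{eq:code}\tag{$*$}
N_n\in\Cc\iff n\in W .
\end{equation}
They are obtained from finitely many fixed morphisms by an algorithm that uses only the operations of an Abelian category.
This algorithm could be run in any constructively Abelian category equivalent to $\A/\Cc$, and testing its output for zero would decide $W$.
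So no such category exists.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We use the known translation of Diophantine equations into Euler operators, cf.~\cite{DL84}.
By Matiyasevich's theorem \cite{Mat93} and the four squares theorem there is a $q\in\Z[t_1,\dots,t_r]$, even in each of $t_2,\dots,t_r$, such that $n\ge3$ lies in $W$ if and only if $q(n,t_2,\dots,t_r)$ has an integer zero.
Put $F=(t_0t_1-1)^2+q^2$.

Let $D$ be the Weyl algebra over $\Q$ in $x_0,\dots,x_r$, and $\theta_i=x_i\partial_i$.
The category $\A$ of finitely generated left $D$-modules is Noetherian, and constructively Abelian by Gr\"obner bases \cite{KRW90,BLH11}.
Let $\Cc$ be generated by $M=D/DF(\theta)$, and let
\[
N_n=D/\big(D(n\theta_0-1)+D\partial_1+\dots+D\partial_r\big).
\]
This is the cokernel of a map $D^{r+1}\to D$ built from the right multiplications by $\theta_0,\partial_1,\dots,\partial_r$.
It has the basis of monomials $x^m$, $m\in(\frac1n+\Z)\times\Z_{\ge0}^r$, with $\theta_ix^m=m_ix^m$.
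It is simple, since every submodule is spanned by monomials and every monomial generates it.

Let $n\in W$.
Then $F$ has a zero $m=(\frac1n,n,m_2,\dots,m_r)$ with $m_i\in\Z_{\ge0}$.
So $1\mapsto x^m$ defines an epi $M\to N_n$, and $N_n\in\Cc$.

Let $n\notin W$.
Then $F$ has no zero $m$ in $\Lambda=(\frac1n+\Z)\times\Z^r$.
Indeed, $m_0m_1=1$ gives $\frac1{m_1}-\frac1n\in\Z$, which forces $m_1=n$ as $n\ge3$.
The set $T$ of polynomials over $\Q$ without zeros in $\Lambda$ is closed under products and integer translations.
The modules in which each element is killed by some $g(\theta)$ with $g\in T$ form a thick subcategory.
It contains $M$, since
\[
F(\theta-\alpha+\beta)\,x^\alpha\partial^\beta=x^\alpha\partial^\beta\,F(\theta).
\]
It does not contain $N_n$, since $g(\theta)x^m=g(m)x^m\neq0$.
Hence $N_n\notin\Cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\A$ be the category of finitely generated graded modules over $S=\Q[x,y]$ with the standard grading.
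Let $\Cc$ be generated by the simple modules $\Q(-3n)$, $n\in W$.
It consists of the finite dimensional modules living in degrees in $3W$.
So $N_n=\Q(-3n)$ satisfies \eqref{eq:code}.

For $d\notin3W$, no nonzero factor module of $S(-d)$ lies in $\Cc$, and all modules in $\Cc$ vanish in degree $d$.
Hence $\Hom_{\A/\Cc}(S(-d),M)=M_d$, and $S(-d)$ is projective in $\A/\Cc$.
For $d\in3W$, the Koszul complex
\[
0\to S(-d-2)\xrightarrow{\binom{y}{-x}}S(-d-1)^2\xrightarrow{(x\ \,y)}S(-d)\to\Q(-d)\to0
\]
becomes a resolution of $S(-d)$ of length one by such projectives.
By Hilbert's syzygy theorem, $\A/\Cc$ is therefore $\Ext$-finite of global dimension at most $3$.

The same complex shows that the pair $x,y:S(-d-1)\to S(-d)$ determines $\Q(-d)$ as a cokernel, and the next pair $x,y:S(-d-2)\to S(-d-1)$, up to isomorphism, through a kernel.
So all $N_n$ are computed from the two morphisms $x,y:S(-1)\to S$.
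\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $\A$ be the category of finitely generated $\Q[x]$-modules, let $N_n=\Q[x]/(x-n)$, and let $\Cc$ be generated by the $N_n$ with $n\in W$.
Then \eqref{eq:code} holds.
The quotient is the category of finitely generated modules over $\Q[x][(x-n)^{-1}:n\in W]$, and Example~\ref{exmp:modules} applies.
\end{proof}

Our last example shows that, even when a membership test is given, neither the derived generator nor the built-in data can be removed from Theorem~\ref{thm:main}(c).

\begin{exmp}\label{exmp:uniform}
Let $\A$ be the category of finitely generated graded modules over $S=\Q[x,y]$.
For $n\in W$ let $t(n)\ge1$ be the step at which $n$ is enumerated, and let $\Cc_n=\{M\mid M_{t(n)}=0\}$.
For $n\notin W$ let $\Cc_n$ consist of the finite dimensional modules.

Membership in $\Cc_n$ is decidable uniformly in $n$.
From the Hilbert series of $M$ compute an $r\geq1$ such that the $M_d$ with $d\ge r$ are all zero or all nonzero.
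If $n$ is enumerated within $r$ steps, test $M_{t(n)}$.
Otherwise $M\in\Cc_n$ if and only if $M_r=0$.

For $n\in W$ the functor $M\mapsto M_{t(n)}$ identifies $\A/\Cc_n$ with the category of finite dimensional vector spaces.
For $n\notin W$ we have $\A/\Cc_n\simeq\Coh\PP^1_\Q$.
Both are proper over $\Q$, but
\[
\Hom_{\A/\Cc_n}(S,S(-1))\ne0\iff n\in W .
\]
So the algorithm of Theorem~\ref{thm:main}(c) cannot be derived effectively from the algorithms for $\A$ and $\Cc$.
Taking the direct sum of the pairs $(\A,\Cc_n)$ over all $n$ gives a single decidable thick subcategory whose quotient is $\Ext$-finite but not $\Ext$-computable.
\end{exmp}

\end{document}
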